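\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\title{\bf Minor-Free Graphs in Blowups of Apex-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The separator theorem of Alon, Seymour, and Thomas bounds the treewidth of an $n$-vertex $K_h$-minor-free graph by $O_h(\sqrt n)$. Distel [2025] strengthened this by placing each such graph in an $O_h(\sqrt n)$-blowup of a graph of treewidth $3$. We reduce the treewidth to $2$, which is optimal, with blowup factor $O(h^3\sqrt n)$. The graph that is blown up is a tree plus one vertex. At the price of a worse dependence on $h$, the tree can have maximum degree $3$. We also show that it cannot be a path, even for planar graphs.
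\end{abstract}

\tableofcontents

\section{Introduction}

By the separator theorems of Lipton and Tarjan~\cite{LT} and of Alon, Seymour, and Thomas~\cite{AST}, an $n$-vertex graph has treewidth $O(\sqrt n)$ if it is planar, and $O_h(\sqrt n)$ if it has no $K_h$ minor. Grids show that the order $\sqrt n$ cannot be lowered. A recent line of work instead simplifies the structure that witnesses this bound.

An \emph{$H$-partition} of a graph $G$ is a partition of $V(G)$ into possibly empty parts, indexed by the vertices of a graph $H$, such that each edge of $G$ lies within a part or joins two parts with adjacent indices. Its \emph{width} is the largest size of a part. We call $G$ a \emph{$w$-blowup} of $H$ if it has an $H$-partition of width at most $w$. For integer $w$, this says that $G$ is contained in the strong product $H\boxtimes K_w$. An $O(\sqrt n)$-blowup of a graph of bounded treewidth has treewidth $O(\sqrt n)$, so one may ask how small the treewidth of $H$ can be.

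For $K_h$-minor-free graphs and blowup factor $O_h(\sqrt n)$, Illingworth, Scott, and Wood~\cite{ISW} obtained treewidth $h-2$. Distel et al.~\cite{D24} obtained treewidth $4$, and treewidth $2$ for graphs on a fixed surface. The best general bound that we know of is due to Distel~\cite{D25}.

\begin{theorem}[\cite{D25}]\label{old}
Each $K_h$-minor-free graph on $n$ vertices is an $O_h(\sqrt n)$-blowup of some graph of treewidth at most $3$.
\end{theorem}

Whether $3$ can be replaced by $2$ is left open in~\cite{D25}. We show that it can. An \emph{apex-tree} is obtained from a tree by adding one vertex adjacent to all the others. Apex-trees have treewidth at most $2$.

\begin{theorem}\label{main}
For $h\geq4$, each $K_h$-minor-free graph on $n$ vertices is an $O(h^{5/2}(\log h)^{3/2}\sqrt n)$-blowup of an apex-tree, and hence of a graph of treewidth at most $2$.
\end{theorem}

Treewidth $2$ is optimal for all $h\geq5$, since the planar graphs of Linial et al.~\cite{LMST} need blowup factor $\Omega(n^{2/3})$ over a tree. Unlike the proofs in~\cite{D24,D25}, ours does not use the Graph Minor Structure Theorem, and this is why the dependence on $h$ is a small polynomial. We do not know the right dependence. It is at least linear, because the optimal separator size is $\Theta(h\sqrt n)$~\cite{AST,CLS}.

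If the dependence on $h$ is ignored, then the tree can be restricted further.

\begin{theorem}\label{cubic}
Each $K_h$-minor-free graph on $n$ vertices is an $O_h(\sqrt n)$-blowup of an apex-tree whose tree has maximum degree at most $3$.
\end{theorem}

An apex-tree whose tree is a path is a \emph{fan}. Distel et al.~\cite{Fans} proved that fans suffice when the blowup factor is $O_h(\sqrt n\log^2n)$. We show that some extra factor is needed for fans, so the degree bound in Theorem~\ref{cubic} is also optimal.

\begin{restatable}{theorem}{nofans}\label{nofan}
There is a constant $c>0$ such that, for infinitely many $n$, some $n$-vertex planar graph is not a $c\sqrt{n\log\log n}$-blowup of any fan.
\end{restatable}

This does not settle the question from~\cite{D24} of whether $O(\sqrt n)$-blowups of graphs of bounded pathwidth suffice.

Our method also applies to drawings with crossings. For the class below, blowup factor $O_{g,s}(\sqrt n)$ was known with a large constant treewidth~\cite{DHSW} (see \cite[Table~1]{Fans}).

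\begin{restatable}{corollary}{crossings}\label{cross}
If an $n$-vertex graph can be drawn on a surface of Euler genus $g$ with at most $s$ crossings on each edge, then it is an $O_{g,s}(\sqrt n)$-blowup of an apex-tree.
\end{restatable}

\subsection{Preliminaries}

Graphs are finite and simple, and we identify a component with its vertex set. For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$. A real function on a finite set is extended to subsets by summation. A \emph{measure} on $G$ is a function $\mu:V(G)\to[0,\infty)$.

A \emph{tree-decomposition} of $G$ is a collection of \emph{bags} $J_t\subseteq V(G)$, indexed by the nodes of a tree, such that the ends of each edge share a bag, and the bags containing any given vertex index a nonempty subtree.

\subsection{Almost-partitions}

Following~\cite{D25}, an \emph{almost-partition} of $G$ consists of a set $X\subseteq V(G)$ and a partition of $G-X$. Its \emph{loss} is $|X|$, and its \emph{width} is the width of the partition. We say that it is \emph{over $H$} if the partition is an $H$-partition. Our main results come from the following trade-off.

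\begin{theorem}\label{flex}
Let $h\geq4$, let $d>0$, and let $G$ be an $n$-vertex $K_h$-minor-free graph. Then $G$ has
\begin{enumerate}
\item[(a)] an almost-partition over a tree, of width at most $d$ and loss $O(h^5(\log h)^3\,n/d)$, and
\item[(b)] an almost-partition over a tree of maximum degree at most $3$, of width at most $d$ and loss $O_h(n/d)$.
\end{enumerate}
\end{theorem}

Make $X$ the part indexed by the apex. Then (a) with $d:=h^{5/2}(\log h)^{3/2}\sqrt n$ gives Theorem~\ref{main}, and (b) with $d:=\sqrt n$ gives Theorem~\ref{cubic}. For comparison, the trade-off in~\cite{D25} is over a graph of treewidth $2$.

\subsection{Light tree-decompositions}

Given a graph $G$, a number $\lambda\in(0,1)$, and sets $U,S\subseteq V(G)$, define
\[
\Phi(U,S):=\sum_{v\in U}\lambda^{\dist_G(v,S)},
\]
where $\lambda^\infty:=0$. A tree-decomposition of $G$ is \emph{$(\lambda,k)$-light} if $\Phi(V(G),J)\leq k$ for every bag $J$. Thus a bag pays for its own vertices and, at a discount, for all the vertices near it.

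\subsection{Structure of this paper}

The proof of Theorem~\ref{flex} has two steps.

\begin{restatable}{theorem}{findlight}\label{find}
For $h\geq4$ and $\lambda\in(0,1)$, there is a number $C(h,\lambda)$ such that, for all $k>0$, every $n$-vertex $K_h$-minor-free graph $G$ has a set $X$ of at most $C(h,\lambda)\,n/k$ vertices for which $G-X$ has a $(\lambda,k)$-light tree-decomposition. Moreover, $C(h,h^{-3})=O(h^2(\log h)^3)$.
\end{restatable}

\begin{restatable}{theorem}{uselight}\label{use}
Let $G$ be a graph with a $(\lambda,k)$-light tree-decomposition, where $k>0$. Then $G$ is an $(8k/\lambda)$-blowup of a tree. If $\lambda=3/4$, then $G$ is also a $13k$-blowup of a tree of maximum degree at most $3$.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{flex}]
Apply Theorem~\ref{find} to $G$, and then Theorem~\ref{use} to $G-X$. For (a), use $\lambda:=h^{-3}$ and $k:=d/(8h^3)$. For (b), use $\lambda:=3/4$ and $k:=d/13$.
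\end{proof}

Theorem~\ref{use} is the easier step, and Section~\ref{secUse} proves it. Section~\ref{secSep} proves a separator lemma, from which Section~\ref{secFind} derives Theorem~\ref{find}. Section~\ref{secCross} proves Corollary~\ref{cross}. Section~\ref{secFan}, which is independent of the others, proves Theorem~\ref{nofan}.

\section{Handling a light tree-decomposition}\label{secUse}

\subsection{Proof idea}

We adapt the argument showing that graphs of bounded treewidth and bounded degree have tree-partitions of bounded width~\cite{DO}. See~\cite{DKKW} for versions that also bound the degree of the tree. That argument alternates between splitting a set $S$ with a few bags and replacing $S$ by its neighbourhood. The degree bound limits how much $|S|$ grows in the second move. We track $\Phi$ in place of $|S|$. It grows by a factor of at most $1/\lambda$, whatever the degrees are.

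\subsection{Proof}

\uselight*

\begin{proof}
Let $(J_t:t\in V(T))$ be the decomposition. Each bag has at most $k$ vertices. Set $D:=4k/\lambda$ for the first statement, and $D:=12k$ for the second. We prove the following by induction on $|U|$. If $S\subseteq U\subseteq V(G)$ and $\Phi(U,S)\leq D$, then $G[U]$ has a partition of the required width over a rooted tree, with $S$ contained in the root part. For the second statement, each node also has at most two children. The theorem is the case $U=V(G)$ and $S=\emptyset$.

We may assume that $U\neq\emptyset$. We may also assume that $S\neq\emptyset$, since each vertex $v$ lies in a bag and so $\Phi(U,\{v\})\leq k\leq D$. Note that $|S|\leq D$.

The root part will be $P:=S\cup(Z\cap U)$, where $Z$ is a union of bags. For $U'\subseteq U\setminus P$, put $S':=U'\cap N(P)$. Suppose that $N(U')\cap Z$ is covered by $q$ bags $J^1,\dots,J^q$. Each vertex of $S'$ has a neighbour in $S\cup J^1\cup\dots\cup J^q$, so for every vertex $v$,
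\[
\lambda^{\dist(v,S')+1}\leq\lambda^{\dist(v,S)}+\sum_{i=1}^q\lambda^{\dist(v,J^i)}.
\]
Summing over $v\in U'$ gives
\begin{equation}\label{step}
\Phi(U',S')\leq\bigl(\Phi(U',S)+qk\bigr)/\lambda.
\end{equation}
We will split $U\setminus P$ into sets $U'$, with no edges between them, each satisfying $\Phi(U',S')\leq D$. Induction applies to each pair $(U',S')$, and making the resulting root parts the children of $P$ gives the desired partition.

To choose $Z$, let each $v\in U$ put mass $\lambda^{\dist(v,S)}$ on one node whose bag contains $v$. The total mass is at most $D$.

For the first statement, root $T$, and repeatedly select a deepest node whose remaining subtree has mass greater than $2k$ and remove that subtree. At most $D/(2k)$ nodes are selected. Let $Y$ be their closure under lowest common ancestors. Then $|Y|\leq D/k$, and each component of $T-Y$ has mass at most $2k$ and at most two neighbours in $Y$. Let $Z:=\bigcup_{y\in Y}J_y$, so that $|P|\leq2D=8k/\lambda$.

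Let $U'$ be a component of $G[U\setminus P]$. All the bags meeting $U'$ belong to one component $T'$ of $T-Y$, so $\Phi(U',S)\leq2k$. A vertex of $N(U')\cap Z$ lies in a bag of $T'$ and in a bag of $Y$, and hence in the bag of a neighbour of $T'$. Now \eqref{step} with $q=2$ gives $\Phi(U',S')\leq D$.

For the second statement, take a node $y$ such that each component of $T-y$ has mass at most $D/2$, and let $Z:=J_y$. Then $|P|\leq13k$. Each component $C$ of $G[U\setminus P]$ has $\Phi(C,S)\leq D/2$, and these values sum to at most $D$. So the components can be grouped into two sets $U'$, each with $\Phi(U',S)\leq2D/3=8k$. Now \eqref{step} with $q=1$ gives $\Phi(U',S')\leq\frac43\cdot9k=D$.
\end{proof}

\section{Finding a separator}\label{secSep}

In this section and the next, fix $h\geq4$ and a $K_h$-minor-free graph $G$ on $n\geq1$ vertices. By results of Kostochka~\cite{Kos} and Thomason~\cite{Tho}, there is an integer $\sigma=O(h\sqrt{\log h})$ such that every nonempty $K_h$-minor-free graph has average degree less than $\sigma$.

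\subsection{Proof idea}

We need separators with few vertices near them. We record nearness using connected sets called regions, and bound the total weight of the regions that a separator meets by an $\ell_2$-norm of the weights. When the regions are single vertices, a bound of this type is given by Marx, Pilipczuk, and W\k{e}grzycki~\cite{MPW}. For related separator theorems about overlapping sets, see~\cite{MTTV,Lee}.

The proof follows the method of Biswal, Lee, and Rao~\cite{BLR}: use flow duality to choose a metric, and then cut with a random partition. A region of small radius is cut with probability governed by its longest vertex. Since regions overlap little, these probabilities have small $\ell_2$-norm.

\subsection{Regions}

For an integer $j\geq0$, a linear order $\prec_j$ on $V(G)$, and a vertex $u$, let $R_j(u)$ be the set of vertices $v$ for which some $uv$-path of length at most $j$ has $u$ as its $\prec_j$-least vertex. Put
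\[
p_0:=1,\qquad p_1:=\sigma,\qquad p_j:=\binom{j+h-2}{j}(h-3)(2j+1)\quad(j\geq2).
\]
The order $\prec_j$ can be chosen so that each vertex lies in at most $p_j$ of the sets $R_j(u)$. This is trivial for $j=0$, and a degeneracy order works for $j=1$. For $j\geq2$, it is the bound on weak colouring numbers of van den Heuvel et al.~\cite{HOQRS}. Fix such orders.

We call $R_j(u)$ the \emph{region} with \emph{radius} $j$ and \emph{hub} $u$. Let $\RR$ be the family of regions of radius at most $n$. Regions with different pairs $(j,u)$ count as different members, even if they are equal as sets. Write $j_R$ for the radius of $R$, and $\RR[Z]$ for the family of regions that meet a set $Z$. We use three properties.
\begin{enumerate}
\item[(R1)] Each vertex of a region $R$ is joined to the hub by a path in $G[R]$ of length at most $j_R$. In particular $G[R]$ is connected, and $R_0(u)=\{u\}$.
\item[(R2)] Each vertex lies in at most $p_j$ regions of radius $j$.
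\item[(R3)] Each path of length $j$ is contained in a region of radius $j$ whose hub is on the path.
\end{enumerate}
For (R3), take the $\prec_j$-least vertex of the path as the hub.

The goal of this section is the following lemma.

\begin{restatable}{lemma}{seplemma}\label{sep}
There is a number $\kappa=O(h(\log h)^{3/2})$, depending only on $h$, such that the following holds with $\gamma_R:=\kappa^2(j_R+1)^4p_{j_R}$. For all measures $\mu_1,\mu_2$ on $G$ and every $b:\RR\to[0,\infty)$, there is a set $Z\subseteq V(G)$ such that
\[
b(\RR[Z])^2\leq\sum_{R\in\RR}\gamma_R\,b(R)^2,
\]
and $\mu_i(C)\leq\mu_i(V(G))/4$ for each component $C$ of $G-Z$ and each $i\in\{1,2\}$.
\end{restatable}

\subsection{Spreading a measure}

The next lemma is a variant of the spreading results in~\cite{BLR,KLPT}. The use of a twice-subdivided clique to extract a minor comes from Korhonen and Lokshtanov~\cite{KL}. Here $\|\cdot\|$ is the Euclidean norm on $\mathbb R^{V(G)}$.

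\begin{lemma}\label{spread}
For each probability measure $\mu$ on $G$, there is a function $\ell:V(G)\to(0,\infty)$ with $\|\ell\|\leq20\sigma$ and the following property. Every set $A$ with $\mu(A)\geq9/10$ contains vertices $x,y$, possibly equal, such that $\ell(V(P))\geq1$ for every $xy$-path $P$ in $G$.
\end{lemma}

\begin{proof}
Let $x,y$ be independent samples from $\mu$. A \emph{routing} $\pi$ assigns to each ordered pair of vertices either a path between them or the empty graph, in such a way that $\pi(x,y)$ is nonempty with probability at least $4/5$. Let $c_\pi(v):=\Pr[v\in V(\pi(x,y))]$.

It suffices to find $\ell\geq0$ with $\|\ell\|<20\sigma$ and $\langle\ell,c_\pi\rangle\geq1$ for all routings $\pi$. Indeed, suppose that a set $A$ violates the lemma. Route each pair in $A\times A$ along a path of $\ell$-weight less than $1$, and assign the empty graph to the other pairs. Since $(9/10)^2\geq4/5$, this is a routing, and it has $\langle\ell,c_\pi\rangle<1$. A small increase then makes $\ell$ positive.

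If there are no routings, take $\ell:=0$. Otherwise, let $c$ be the point of least norm in the convex hull of the vectors $c_\pi$. Then $\langle c,c_\pi\rangle\geq\|c\|^2$ for all $\pi$. Set $t:=5\sigma+1$ and $m:=\binom t2\leq15\sigma^2$. We show that $\|c\|^2>1/(25m)$, so that $\ell:=c/\|c\|^2$ is as required.

Suppose that $\|c\|^2\leq1/(25m)$. Fix a distribution on routings under which $c_\pi$ has mean $c$. Let $K$ be obtained from $K_t$ by subdividing each edge twice, and orient its edges arbitrarily. Independently, sample a vertex $x_a$ from $\mu$ for each $a\in V(K)$, and a routing $\pi_{ab}$ for each edge $ab$ of $K$. Let $P_{ab}:=\pi_{ab}(x_a,x_b)$.

Call an edge of $K_t$ \emph{complete} if its three paths are nonempty. This has probability at least $2/5$. A \emph{conflict} is a pair of edges of $K$ with no common end whose paths intersect. Two such paths are independent, and each contains a given vertex $v$ with probability $c(v)$. So they intersect with probability at most $\|c\|^2$. The expected number of conflicts is therefore at most $\binom{3m}{2}\|c\|^2\leq m/5$.

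Choose an outcome in which the complete edges outnumber the conflicts by at least $m/5$. For each conflict, remove one edge of $K_t$ involved in it. The remaining complete edges form a graph $H$ with at most $t$ vertices and at least $m/5$ edges, so $H$ has average degree at least $\sigma$.

For $i\in V(H)$, let $B_i$ be the union of the paths of the edges at $i$ in the subdivision of $H$. Each $B_i$ is connected, since these paths all contain $x_i$. No conflict remains, so the graphs $B_i$ are pairwise disjoint. For the same reason, the middle path of an edge $ij$ of $H$ avoids the other middle paths and every $B_l$ with $l\notin\{i,j\}$. It meets both $B_i$ and $B_j$. Thus $H$ is a minor of $G$, contrary to the choice of $\sigma$.
\end{proof}

\subsection{Proof}

We use the padded decompositions of Conroy and Filtser~\cite[Theorem~1]{CF}.

\begin{lemma}[\cite{CF}]\label{padded}
There is a number $\beta=O(\log h)$ with $\beta\geq1$ such that, for all positive edge lengths on $G$ and all $\Delta>0$, some random partition of $V(G)$ has the following properties. Any two vertices in the same part are at distance at most $\Delta$. For each vertex $v$ and each $r\geq0$, the ball $B(v,r)$ meets more than one part with probability at most $\beta r/\Delta$.
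\end{lemma}

In~\cite{CF}, the ball is shown to lie in one part with probability at least $e^{-\beta r/\Delta}$ whenever $r/\Delta$ is at most an absolute constant $\delta>0$. Increasing $\beta$ to at least $1/\delta$ gives the form above.

\seplemma*

\begin{proof}
Put $\kappa_0:=114\beta\sigma$, $\kappa:=84\kappa_0$, and $Q:=\bigl(\sum_R(j_R+1)^4p_{j_R}b(R)^2\bigr)^{1/2}$. We need $b(\RR[Z])\leq\kappa Q$. We first show that, for every probability measure $\mu$, there is a set $Z$ with $b(\RR[Z])\leq\kappa_0Q$ such that each component of $G-Z$ has measure less than $9/10$.

Take $\ell$ from Lemma~\ref{spread}, give each edge $uv$ length $\ell(u)+\ell(v)$, and apply Lemma~\ref{padded} with $\Delta:=1/2$. Let $Z$ consist of the vertices $v$ for which $\ell(v)\geq1$ or $B(v,2\ell(v))$ meets more than one part. If an edge joins two different parts, then an end with the larger value of $\ell$ lies in $Z$. So each component $C$ of $G-Z$ lies in one part. Any two distinct vertices of $C$ are thus joined by a path in $G$ of $\ell$-weight at most $1/2$, and each vertex of $C$ has $\ell$-weight less than $1$. By the choice of $\ell$, we have $\mu(C)<9/10$.

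For a region $R$ with hub $u$, let $L_R:=\max_{v\in R}\ell(v)$. We claim that
\[
\Pr[R\cap Z\neq\emptyset]\leq4\beta(j_R+1)L_R.
\]
This is trivial if $L_R\geq1$. Otherwise, by (R1), the ball $B(u,2(j_R+1)L_R)$ contains $B(v,2\ell(v))$ for all $v\in R$. So it meets more than one part whenever $R$ meets $Z$, and the claim follows from Lemma~\ref{padded}.

By (R2), the sum of $L_R^2$ over the regions of radius $j$ is at most $p_j\|\ell\|^2$. The Cauchy--Schwarz inequality now gives
\[
\mathbb E\,b(\RR[Z])\leq4\beta Q\Bigl(\sum_R\frac{L_R^2}{(j_R+1)^2p_{j_R}}\Bigr)^{1/2}\leq4\sqrt2\,\beta Q\|\ell\|\leq\kappa_0Q.
\]
Some outcome is therefore as claimed.

It remains to improve the balance. Suppose that $\mu_1$ is nonzero, and scale it to be a probability measure. Start with $Z:=\emptyset$ and proceed in rounds. In each round, for each of the at most three components $C$ of $G-Z$ with $\mu_1(C)>1/4$, apply the above to the normalised restriction of $\mu_1$ to $C$, and add the resulting set to $Z$. Since $(9/10)^{14}<1/4$, at most $14$ rounds are needed. Do the same for $\mu_2$. The final set is a union of at most $84$ sets, each contributing at most $\kappa_0Q$ to $b(\RR[Z])$.
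\end{proof}

\section{Finding a light tree-decomposition}\label{secFind}

\subsection{Proof idea}

We weight each region by its discounted size and build a tree-decomposition from the top down. Lemma~\ref{sep} involves squared weights, whereas we only control the sum of the weights. So at each step we cap the weights at a threshold $\theta$, chosen to make the separator affordable. Regions heavier than $\theta$ that meet the separator are discarded. Discarding a region costs only one deleted vertex, namely its hub.

The threshold at least doubles on each step down. A region of weight $a$ is charged in proportion to $\min(a,\theta)^2/\theta$, and these charges form two geometric series with sum $O(a)$. This is why no logarithmic factor appears.

\subsection{Discarding regions}

\begin{lemma}\label{discard}
For every $a:\RR\to(0,\infty)$ and $k>0$, there are a family $\XX\subseteq\RR$ and a tree-decomposition of $G$ such that
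\[
|\XX|\leq\frac{33}{k}\sum_{R\in\RR}\gamma_R\,a(R),
\]
and $a(\RR[J]\setminus\XX)\leq5k$ for every bag $J$.
\end{lemma}

\begin{proof}
We add regions to $\XX$ as the construction proceeds, and call a region \emph{live} if it has not yet been added. Begin by adding every region with $\gamma_Ra(R)>k$. There are at most $\frac1k\sum_R\gamma_Ra(R)$ of these.

For a nonempty set $U\subseteq V(G)$ and $\theta\in(0,\infty]$, define
\[
M(U,\theta):=\sum_{R\subseteq U}\gamma_R\min(a(R),\theta)^2,
\]
where the sum includes regions that are not live. This is positive, since single vertices are regions. If $M(U,\infty)\leq k^2$, set $\theta(U):=\infty$. Otherwise, let $\theta(U)$ be the largest $\theta\in\{2^i:i\in\mathbb Z\}$ with $M(U,\theta)\leq k^2$. Since $M(U,2\theta)\leq4M(U,\theta)$, whenever $\theta=\theta(U)$ is finite we have
\begin{equation}\label{thr}
k^2/4<M(U,\theta)\leq k^2\qquad\text{and}\qquad M(U,2\theta)\leq4k^2.
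\end{equation}

\emph{The construction.} The root of the tree has an empty bag, and its children are the components of $G$. Every non-root node is a connected set $U$. We maintain the following invariant, which is trivial for components of $G$ and is unaffected by further additions to $\XX$:
\begin{equation}\label{inv}
\text{the live regions meeting $N(U)$ have total weight at most $3k$.}
\end{equation}

To process $U$, let $\WW$ be the family of live regions meeting $N(U)$, and let $\theta:=\theta(U)$. Define $b(R):=a(R)$ for $R\in\WW$, define $b(R):=\min(a(R),\theta)$ for $R\subseteq U$, and define $b(R):=0$ for all other regions. Live regions satisfy $\gamma_Ra(R)\leq k$, so
\[
\sum_R\gamma_Rb(R)^2\leq k\,a(\WW)+M(U,\theta)\leq4k^2.
\]
Form $\mu_1$ by placing mass $a(R)$ at the hub of each $R\in\WW$. Form $\mu_2$ by placing mass $\gamma_R\min(a(R),2\theta)^2$ at the hub of each region $R\subseteq U$. Let $Z$ be given by Lemma~\ref{sep}, so that $b(\RR[Z])\leq2k$.

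Add to $\XX$ every region $R\subseteq U$ that meets $Z$ and has $a(R)>\theta$. There are at most $2k/\theta$ of these, and none if $\theta=\infty$. Give $U$ the bag
\[
J_U:=N(U)\cup(Z\cap U),
\]
and let the children of $U$ be the components of $G[U\setminus Z]$.

\emph{The weight of a bag.} Regions are connected, so a live region meeting $U\cup N(U)$ either belongs to $\WW$ or is contained in $U$. If it also meets $Z$, then $b(R)=a(R)$ in both cases. Hence
\begin{equation}\label{new}
\text{the live regions meeting both $Z$ and $U\cup N(U)$ have total weight at most $2k$.}
\end{equation}
By \eqref{inv} and \eqref{new}, the live regions meeting $J_U$ have total weight at most $5k$.

\emph{The invariant.} Let $U'$ be a child of $U$, and let $C$ be the component of $G-Z$ containing it. Note that $N(U')\subseteq J_U$. Consider a live region $R$ meeting $N(U')$. If $R$ meets $Z$, then it is counted in \eqref{new}. Otherwise $R$ contains a vertex of $N(U')\setminus Z\subseteq N(U)\cap C$. In that case $R\in\WW$ and $R\subseteq C$, so $R$ is counted in $\mu_1(C)\leq3k/4$. Since $2k+3k/4\leq3k$, the invariant holds for $U'$.

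We also have
\begin{equation}\label{drop}
M(U',2\theta)\leq\mu_2(C)\leq M(U,2\theta)/4.
\end{equation}
Thus $U'\neq U$, and the construction terminates.

\emph{The bags form a tree-decomposition.} For a vertex $v$, let $U_v$ be the lowest node that contains $v$ as an element. Then $v\in J_{U_v}$. If $v\in J_U$ for another node $U$, then $v\in N(U)$, so $v$ is in the bag of the parent of $U$. Hence the bags containing $v$ index a subtree. Now let $vw$ be an edge, and let $U$ be the lowest node containing both ends. They do not lie in a common child, so without loss of generality $U=U_v$. Then either $U_w=U$ or $v\in N(U_w)$. In both cases $v,w\in J_{U_w}$.

\emph{The size of $\XX$.} If $\theta(U)$ is finite, then \eqref{thr} and \eqref{drop} show that $\theta(U')\geq2\theta(U)$ for every proper descendant $U'$ of $U$. So the nodes with a given finite threshold $\theta$ are pairwise disjoint. By \eqref{thr}, there are at most $4M(V(G),\theta)/k^2$ of them, and each adds at most $2k/\theta$ regions to $\XX$. The number of regions added while processing nodes is thus at most
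\[
\frac8k\sum_R\gamma_R\sum_{i\in\mathbb Z}\frac{\min(a(R),2^i)^2}{2^i}\leq\frac{32}k\sum_R\gamma_R\,a(R).
\]
Here the terms with $2^i\leq a(R)$ sum to at most $2a(R)$, as do the terms with $2^i>a(R)$. Including the regions added at the start gives the stated bound.
\end{proof}

\subsection{Proof}

\findlight*

\begin{proof}
Apply Lemma~\ref{discard} with $a(R):=\lambda^{j_R}|R|$ and with $k/5$ in place of $k$. Let $X$ be the set of hubs of the regions in $\XX$. By (R2), the regions of radius $j$ have total size at most $p_jn$. So $|X|\leq C(h,\lambda)\,n/k$, where
\[
C(h,\lambda):=165\,\kappa^2\sum_{j\geq0}(j+1)^4p_j^2\lambda^j.
\]
The series converges because $p_j$ grows polynomially in $j$. For $j\geq2$ we have $p_j\leq(2j+1)h^{j+1}$. So for $\lambda=h^{-3}$, the series is at most
\[
1+\frac{16\sigma^2}{h^3}+\sum_{j\geq2}(j+1)^4(2j+1)^2\,4^{2-j}=O(1),
\]
and $C(h,h^{-3})=O(\kappa^2)=O(h^2(\log h)^3)$.

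Removing $X$ from every bag gives a tree-decomposition of $G-X$. Fix a bag $J$, and let $v$ be at finite distance $j$ from $J\setminus X$ in $G-X$. By (R3), a shortest path from $v$ to $J\setminus X$ in $G-X$ lies in a region $R$ of radius $j$ whose hub is on that path. This hub is not in $X$, so $R\in\RR[J]\setminus\XX$. Since $v\in R$, the vertex $v$ contributes $\lambda^j$ to $a(R)$. Therefore
\[
\sum_{v\in V(G-X)}\lambda^{\dist_{G-X}(v,J\setminus X)}\leq a(\RR[J]\setminus\XX)\leq k.\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{main}, \ref{cubic}, and~\ref{flex}.

\section{Allowing crossings}\label{secCross}

\crossings*

\begin{proof}
Let $G$ be the graph, drawn as usual with only two edges through each crossing. It has $O_{g,s}(n)$ edges~\cite{OOW}. Placing a vertex at each crossing gives a graph $G_0$ on $O_{g,s}(n)$ vertices that embeds in the surface, and so is $K_h$-minor-free for some $h$ depending only on $g$. Put $r:=s+1$ and $\lambda:=(3/4)^{1/r}$. By Theorem~\ref{find}, there is a set $X_0$ of size $O_{g,s}(\sqrt n)$ such that $G_0-X_0$ has a $(\lambda,\sqrt n)$-light tree-decomposition.

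Let $X$ consist of $X_0\cap V(G)$ and the ends of all edges that pass through a crossing in $X_0$. Then $|X|\leq4|X_0|$, and adjacent vertices of $G-X$ are at distance at most $r$ in $G_0-X_0$. Replace each bag $J$ by the set $J'$ of vertices of $G-X$ within distance $r$ of $J$ in $G_0-X_0$. Since balls are connected, this gives a tree-decomposition of $G-X$. For each vertex $v$ of $G-X$,
\[
\dist_{G_0-X_0}(v,J)\leq r\bigl(\dist_{G-X}(v,J')+1\bigr).
\]
So the new decomposition is $(\frac34,\frac43\sqrt n)$-light, and Theorem~\ref{use} applies to $G-X$.
\end{proof}

\section{Ruling out fans}\label{secFan}

\subsection{Proof idea}

A partition over a path is an integer-valued Lipschitz function with small level sets. Vitushkin, Ivanov, and Melnikov constructed a compact planar set of positive linear measure that no contraction maps onto a segment (see Keleti~\cite{Kel}). Their example motivates ours. We construct a finite, quantitative set in the same spirit, draw it in a grid, and attach many leaves along it. Any Lipschitz function must then send many leaves to the same place. The set is also well spread out, so deleting a few vertices does not help.

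In this section, distances and balls in $\mathbb R^2$ use the maximum norm, and $|F|$ denotes the Lebesgue measure of a set $F\subseteq\mathbb R$.

\subsection{A set with small images}

Define $q_0:=16$, $q_{m+1}:=2q_m^4$, and $\delta_m:=4/(m+4)$. Then $q_m\geq(m+4)^2$ and $\log_2q_m\leq4^{m+2}$.

\begin{lemma}\label{set}
For each $m\geq0$, there is a set $E_m\subseteq[0,1]^2$ that is a union of $q_m$ internally disjoint horizontal segments of length $1/q_m$, with endpoints in $q_m^{-1}\mathbb Z^2$, such that:
\begin{enumerate}
\item[(a)] every axis-parallel square of side $r$ meets $E_m+(\mathbb Z\times\{0\})$ in total length at most $6r$, and
\item[(b)] $|f(E_m)|\leq\delta_m$ for every $1$-Lipschitz function $f:\mathbb R^2\to\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $E_0:=[0,1]\times\{0\}$. Given $E_m$, write $q:=q_m$, $\delta:=\delta_m$, $s:=1/(2q)$, and $t:=1/(2q^3)$. Form a set $A$ by placing a translate of $sE_m$ in each square $[is,(i+1)s]\times[2s,3s]$ with $0\leq i<q$. Form a set $B$ by placing a translate of $tE_m$ in each square $Q_i:=[it,(i+1)t]\times[0,t]$ with $0\leq i<q^3$. Each of $A$ and $B$ has length $1/2$, and $E_{m+1}:=A\cup B$ splits into segments as required.

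For (a), a square of side $r<s$ meets the periodic extension of at most one of $A$ and $B$. Each of these extensions lies in a scaled and translated copy of $E_m+(\mathbb Z\times\{0\})$, so induction applies. A square of side $r\geq s$ meets the two extensions in lengths at most $r+2s$ and $r+2t$, which sum to at most $6r$.

For (b), let $F:=f(A)$. This is a union of at most $q^2$ intervals, and $|F|\leq\delta/2$ by induction and scaling. Let $I:=[0,\frac12]\times\{0\}$. Every point of $A$ is within distance $3s$ of $I$, and $f(I)$ is an interval. Hence $|F\cap f(I)|\geq|F|-6s$.

Call $Q_i$ \emph{covered} if $f(Q_i)$ meets $F$, and let $z$ be the number of covered squares. Each $f(Q_i)$ is an interval of length at most $t$, and the images of the covered squares contain $F\cap f(I)$. So $zt\geq|F|-6s$. These images, together with $F$, lie in $F+[-t,t]$, which has measure at most $|F|+2tq^2=|F|+1/q$. By induction, the copy of $E_m$ in each uncovered square has image of measure at most $\delta t$. Using $\delta\leq1$ and $6s=3/q$, we obtain
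\[
|f(E_{m+1})|\leq|F|+\frac1q+\delta\Bigl(\frac12-zt\Bigr)\leq(1-\delta)|F|+\frac\delta2+\frac4q\leq\delta-\frac{\delta^2}2+\frac4q.
\]
Finally, $4/q\leq\delta^2/4$ and $\delta-\delta^2/4\leq\delta_{m+1}$.
\end{proof}

\subsection{Avoiding deleted vertices}

Fix $m\geq1$, and put $\rho:=q_m^2$. Let $\Gamma$ be the grid graph on $\{-8\rho,\dots,9\rho\}^2$. The set $\rho E_m$ splits into $\rho$ unit segments with integer endpoints. Call their left endpoints the \emph{marked} vertices. By Lemma~\ref{set}(a), a ball of radius $r$ contains at most $6(2r+1)$ marked vertices.

\begin{lemma}\label{avoid}
Let $X\subseteq V(\Gamma)$ with $|X|\leq\rho/300$. Then there is a set $Y$ of at least $\rho/2$ marked vertices, disjoint from $X$, such that $\dist_{\Gamma-X}(x,y)\leq128\|x-y\|_\infty$ for all $x,y\in Y$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of marked vertices $x$ such that, for every integer $r\geq1$, the ball $B(x,r)$ contains at most $r/5$ vertices of $X$. Taking $r=4$ shows that $B(x,4)$ avoids $X$ for each $x\in Y$.

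For each marked vertex outside $Y$, choose a ball witnessing this. Go through these balls in order of decreasing radius, keeping a ball if it is disjoint from those already kept. The radii $r_i$ of the kept balls sum to at most $5|X|$, and the concentric balls of radii $2r_i$ cover the marked vertices outside $Y$. So there are at most $\sum_i6(4r_i+1)\leq150|X|\leq\rho/2$ such vertices.

Let $x\in Y$ and $1\leq2^i\leq2\rho$. The square $B(x,2^{i+2})$ lies within the grid and contains fewer than $2^i$ vertices of $X$. So it has a row and a column that avoid $X$ and pass within distance $2^i$ of $x$. Let $T_i(x)$ be their union, and choose $T_0(x)$ to contain $x$. Then $T_i(x)$ is a connected subgraph of $\Gamma-X$ of diameter at most $2^{i+4}$. The row of $T_i(x)$ meets the column of $T_{i+1}(x)$ whenever the latter is defined. It also meets the column of $T_i(y)$ whenever $y\in Y$ and $\|x-y\|_\infty\leq2^i$.

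For distinct $x,y\in Y$, take the least $i\geq0$ with $\|x-y\|_\infty\leq2^i$. Passing through $T_0(x),\dots,T_i(x)$ and then $T_i(y),\dots,T_0(y)$ gives an $xy$-walk of length at most $2^{i+6}\leq128\|x-y\|_\infty$.
\end{proof}

\subsection{Proof}

\nofans*

\begin{proof}
Attach $\rho$ leaves to each marked vertex of $\Gamma$, and let $G$ be the disjoint union of $m$ copies of the result. Then $G$ is planar and has $n\leq325m\rho^2$ vertices. In particular, $\log\log n=O(m)$. We show that if $G$ is a $w$-blowup of a fan, then $w\geq m\rho/7000$. This suffices, since $m\rho=\Omega(\sqrt{mn})=\Omega(\sqrt{n\log\log n})$ and $m$ is arbitrary.

We may assume that $w\leq m\rho/300$. Let $X$ be the part indexed by the apex. Some copy contains at most $\rho/300$ vertices of $X$, and we work in that copy. For $v\notin X$, let $f(v)\in\mathbb Z$ be the position on the path of the part containing $v$. The values of $f$ on adjacent vertices differ by at most $1$. So $f$ is $128$-Lipschitz on the set $Y$ from Lemma~\ref{avoid}, and its restriction to $Y$ extends to the $128$-Lipschitz function
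\[
\tilde f(z):=\min_{y\in Y}\bigl(f(y)+128\|z-y\|_\infty\bigr)
\]
on $\mathbb R^2$.

The set $\tilde f(\rho E_m)$ is a union of at most $q_m$ intervals, and by Lemma~\ref{set}(b) it has measure at most $128\delta_m\rho$. So the number of integers in it is at most $128\delta_m\rho+q_m\leq129\delta_m\rho\leq516\rho/m$. Since $|Y|\geq\rho/2$, at least $m/1032$ vertices of $Y$ have the same value of $f$. Each of them has at least $\rho/2$ leaves outside $X$, and all of these leaves lie in three consecutive parts. Hence $3w\geq m\rho/2064$, as required.
\end{proof}

\end{document}
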